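\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\brac}[1]{\left( #1\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Sharp exponents in the third derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how badly distributed modulo one a long sequence $f(1),\ldots,f(M)$ can be when $f'''\asymp\lambda$. We construct phases with exponential sum $\Omega(M\lambda^{1/6})$, so that van der Corput's exponent cannot be improved for sums of any length. We also show that $1/6$ is the true exponent for the discrepancy and for the associated lattice point problem, improving the exponent $3/19$ of Robert and Sargos.
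\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a positive integer, let $0<\lambda\leq 1$, and fix $A>1$. We consider real functions $f\in C^3[0,M]$ such that
\begin{equation}\label{hyp}
\lambda\leq f'''(x)\leq A\lambda\quad\textrm{ for }\quad 0\leq x\leq M.
\end{equation}
Such a function cannot stay close to any one quadratic polynomial for long, and so one expects its values at the integers to be well distributed modulo one.

The most basic measure of this is the exponential sum $S(f)=\sum_{m=1}^M e(f(m))$, where $e(t)=e^{2\pi it}$. Van der Corput's third derivative test (see \cite[Theorem 5.11]{Ti86}) states that\footnote{We write $U\ll V$, $V\gg U$, $U=O(V)$ or $V=\Omega(U)$ when $\abs{U}\leq CV$ for a constant $C$, and $U\asymp V$ when $U\ll V\ll U$. The constant may depend on the fixed parameters $A$, $k$ and $\eps$. The number $\eps>0$ is arbitrary, and may change from line to line.}
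\begin{equation}\label{vdc}
S(f)\ll M\lambda^{1/6}+M^{1/2}\lambda^{-1/6}.
\end{equation}
Sargos \cite{Sa95} and Gritsenko \cite{Gr96} replaced the second term by $\lambda^{-1/3}$, so the first term is the dominant one as soon as $M\geq\lambda^{-1/2}$. That term has never been improved under \eqref{hyp} alone.

The example $f(x)=x^{3/2}$ shows that $M\lambda^{1/6}$ is attained at the particular length $M\asymp\lambda^{-2/3}$, but it says nothing about longer sums. Once $M\asymp\lambda^{-1}$ the second derivative sweeps through a full period, and it has been expected that there is then more cancellation. We refer to the survey of Robert \cite{Ro16} for the question of optimality, and to the appendix of Ivanovici \cite{Iv25} for a recent statement of this expectation. Better exponents are indeed available when further derivatives are controlled, as in the work of Bourgain \cite{Bo17}. Our first result shows that, without such information, the expectation is false.

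\begin{theorem}\label{thm:lower}
If $\lambda$ is sufficiently small in terms of $A$, then for every $M\geq\lambda^{-1/2}$ there is a smooth function $f$ satisfying \eqref{hyp} such that
\[\abs{S(f)}\gg M\lambda^{1/6}.\]
\end{theorem}

In fact every phase can be perturbed to one with a large sum, and the same construction applies to all higher derivatives (see Theorem~\ref{thm:lowergen}). The function is glued together from short pieces, each of which is bent independently of the others. Exploiting finite smoothness in this way is an old idea, going back to Jarn\'ik's convex curves \cite{Ja26}, and it was used recently by Cairo and Zhang \cite{CaZh25}.

For applications to lattice points one needs a stronger measure of equidistribution, the discrepancy
\[D(f)=\sup_I\Big\lvert\,\#\{1\leq m\leq M: f(m)\in I+\bbz\}-\abs{I}M\,\Big\rvert,\]
where $I$ ranges over intervals of length at most $1$. Partial summation gives $\abs{S(f)}\leq 2\pi D(f)$. The error term in counting the lattice points below the graph of $f$ is
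\[\Psi(f)=\sum_{m=1}^M\psi(f(m)),\quad\textrm{ where }\quad\psi(t)=t-\lfloor t\rfloor-\tfrac12,\]
and this satisfies $\abs{\Psi(f)}\leq D(f)$.

To bound $D(f)$ one has to estimate $S(hf)$ for many integers $h$, and \eqref{vdc} gets weaker as $h$ grows. For long sums this leads to the classical bound $M\lambda^{1/7}$. Robert and Sargos \cite{RoSa03} gained from the average over $h$, and so raised the exponent from $1/7$ to $3/19$. As far as we know this is the best exponent in the literature. We show that, up to a factor of $\lambda^{-\eps}$, nothing at all is lost in passing from a single exponential sum to the discrepancy.

\begin{theorem}\label{thm:upper}
If $f$ satisfies \eqref{hyp} then
\[\abs{\Psi(f)}\leq D(f)\ll\lambda^{-\eps}\brac{M\lambda^{1/6}+M^{1/2}\lambda^{-1/6}}.\]
\end{theorem}

Theorem~\ref{thm:upper} is a quick consequence of the following mean value estimate.

\begin{theorem}\label{thm:mean}
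If $f$ satisfies \eqref{hyp} and $H$ is an integer with $1\leq H\leq\lambda^{-1/6}$ then
\[\frac1H\sum_{H\leq h<2H}\abs{S(hf)}\ll\lambda^{-\eps}\brac{M\lambda^{1/6}+M^{1/2}\lambda^{-1/6}}.\]
\end{theorem}

For long sums this saves a factor of $H^{1/6}$ over \eqref{vdc}, where Robert and Sargos saved $H^{1/9}$. The one deep input is the amplitude dependent wave envelope estimate of Guth and Maldague \cite{GuMa22}. Their work on the cone was applied to the circle problem by Li and Yang \cite{LiYa23}. More recently Cen, Gao, Zhang, and Zhang \cite[Section 6]{CGZZ26} combined the same estimate with an integer count to obtain a two-term distribution bound for the sums arising there. Our Theorem~\ref{thm:level} is a bound of the same type.

Here is a summary of where the derivative tests now stand. All suprema are over functions satisfying \eqref{hyp}, with $\lambda$ small.
\begin{itemize}
\item \emph{Exponential sums}: For every $M\geq\lambda^{-1/2}$, Theorem~\ref{thm:lower} and the bound of Sargos and Gritsenko give
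\[\sup_f\abs{S(f)}\asymp M\lambda^{1/6}.\]
\item \emph{Discrepancy and lattice points}: For every $M\geq\lambda^{-2/3}$, Theorem~\ref{thm:upper} and Remark~\ref{rem:psi} give
\[M\lambda^{1/6}\ll\sup_f\abs{\Psi(f)}\leq\sup_f D(f)\ll M\lambda^{1/6-\eps}.\]
We do not determine these suprema for $\lambda^{-1/2}<M<\lambda^{-2/3}$, and in part of this range the bound of \cite{RoSa03} is stronger than ours. In particular we obtain nothing new for the circle problem.
\item \emph{Higher derivatives}: Suppose instead that $f^{(k)}\asymp\lambda$, with $k\geq3$. Let $\theta_k$ be the supremum of those $\theta$ for which $S(f)\ll M\lambda^\theta$ whenever $M$ is large enough in terms of $\lambda$. Heath-Brown \cite{HB17} proved the first of the inequalities
\[\frac{1}{k(k-1)}\leq\theta_k\leq\frac1{2k},\]
and the second is Corollary~\ref{cor:k} below. They agree when $k=3$. For $k\geq4$ we suspect that the upper bound is the truth, but cannot prove this.
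\end{itemize}

Section~\ref{sec-construction} contains the construction behind Theorem~\ref{thm:lower}. In Section~\ref{sec-cone} we bound the large values of exponential sums with frequencies near a cone, and in Section~\ref{sec-upper} we use this to prove Theorems~\ref{thm:upper} and~\ref{thm:mean}. Finally, Section~\ref{sec-pairs} explains what these results say about exponent pairs and monomial phases.

\section{Constructing a phase with a large exponential sum}\label{sec-construction}

We will deduce Theorem~\ref{thm:lower} from a statement about perturbations of an arbitrary function. Fix once and for all a smooth function $\rho:\bbr\to\bbr$ which is supported in $(0,1)$ and equal to $1/4$ on $[1/4,3/4]$.

\begin{theorem}\label{thm:lowergen}
Let $2\leq L\leq M$ be integers and let $f_0:\{1,\ldots,M\}\to\bbr$ be any function. There are $\beta,\gamma\in[0,1]$ and a smooth function $g$, with $\lVert g^{(j)}\rVert_\infty\leq\lVert\rho^{(j)}\rVert_\infty L^{-j}$ for all $j\geq0$, such that
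\[\abs{\sum_{m=1}^M e\brac{f_0(m)+\beta m+\gamma m^2+g(m)}}\geq\frac{M}{10L^{1/2}}.\]
\end{theorem}

\begin{proof}
Let $K=\lfloor M/L\rfloor\geq M/(2L)$. We will take
\[g(x)=\sum_{0\leq\ell<K}\delta_\ell\,\rho(x/L-\ell)\]
for some signs $\delta_\ell\in\{-1,1\}$. The summands have disjoint supports, so the derivative bounds hold for any choice of signs.

For $\ell L<m\leq(\ell+1)L$ put $w_m=\sin(2\pi\rho(m/L-\ell))$, and let
\[T_\ell(\beta,\gamma)=\sum_{\ell L<m\leq(\ell+1)L}w_m\,e\brac{f_0(m)+\beta m+\gamma m^2}.\]
Since $e(\pm t)=\cos(2\pi t)\pm i\sin(2\pi t)$, the sum in the theorem equals
\begin{equation}\label{split}
S_0(\beta,\gamma)+i\sum_{0\leq\ell<K}\delta_\ell T_\ell(\beta,\gamma),
\end{equation}
where $S_0$ does not depend on the signs.

We first choose $\beta$ and $\gamma$. Let $\sigma_\ell$ be the sum of $w_m^2$ over the $\ell$th block. At least $\lfloor L/2\rfloor\geq L/3$ of these $w_m$ are equal to $1$, so $\sigma_\ell\geq L/3$. The equations $m_1+m_2=m_3+m_4$ and $m_1^2+m_2^2=m_3^2+m_4^2$ together force $\{m_1,m_2\}=\{m_3,m_4\}$. Integrating over $(\beta,\gamma)\in[0,1]^2$, we therefore have
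\[\int\abs{T_\ell}^2=\sigma_\ell\quad\textrm{ and }\quad\int\abs{T_\ell}^4\leq2\sigma_\ell^2.\]
By H\"older's inequality,
\[\int\abs{T_\ell}\geq\brac{\int\abs{T_\ell}^2}^{3/2}\brac{\int\abs{T_\ell}^4}^{-1/2}\geq(L/6)^{1/2}.\]
Hence we may fix $\beta$ and $\gamma$ such that $\sum_\ell\abs{T_\ell}\geq K(L/6)^{1/2}$.

We now choose the signs. Either the real parts or the imaginary parts of the $T_\ell$ have absolute values summing to at least $\frac12\sum_\ell\abs{T_\ell}$. Matching their signs gives $Z=\sum_\ell\delta_\ell T_\ell$ with $\abs{Z}\geq\frac12\sum_\ell\abs{T_\ell}$. One of $S_0+iZ$ and $S_0-iZ$ has absolute value at least $\abs{Z}$. After reversing all the signs if necessary, \eqref{split} therefore has absolute value at least
\[\frac12\cdot\frac{M}{2L}\cdot\brac{\frac L6}^{1/2}\geq\frac{M}{10L^{1/2}}.\qedhere\]
\end{proof}

The quadratic $\beta x+\gamma x^2$ is invisible to all derivatives of order at least three. This gives the following corollary, whose case $k=3$ contains Theorem~\ref{thm:lower}.

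\begin{corollary}\label{cor:k}
Let $k\geq3$ and $A>1$. There is a constant $C=C(k,A)$ such that, for all $0<\lambda\leq1$ and $M\geq2C\lambda^{-1/k}$, some smooth function $f$ satisfies $\lambda\leq f^{(k)}\leq A\lambda$ and
\[\abs{S(f)}\gg M\lambda^{1/(2k)}.\]
\end{corollary}

\begin{proof}
Choose $C\geq2$ with $\lVert\rho^{(k)}\rVert_\infty C^{-k}\leq(A-1)/2$. Apply Theorem~\ref{thm:lowergen} with
\[L=\lceil C\lambda^{-1/k}\rceil\quad\textrm{ and }\quad f_0(x)=\frac{A+1}{2}\cdot\frac{\lambda x^k}{k!},\]
and let $f(x)=f_0(x)+\beta x+\gamma x^2+g(x)$.
\end{proof}

\begin{remark}\label{rem:psi}
The same lower bound holds for $\Psi(f)$, and hence for $D(f)$, after adding a constant to $f$. Indeed, the first Fourier coefficient of $\psi$ has absolute value $1/(2\pi)$, so
\[\abs{\int_0^1\Psi(f+t)e(-t)\,dt}=\frac{\abs{S(f)}}{2\pi}.\]
\end{remark}

\section{Large values of exponential sums on the cone}\label{sec-cone}

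If we replace $f$ by a quadratic Taylor polynomial in the sums $S(hf)$, then the frequencies that appear are the points $(h,hn,hn^2)$, which lie on a cone. The goal of this section is the following bound for such sums. The extra variable $j$ will later be used to localise $x_3$. We write $\mu$ for normalised Lebesgue measure on a torus, and $\bbt=\bbr/\bbz$.

\begin{theorem}\label{thm:level}
Let $H,L,J$ be positive integers such that $H^2\leq J$ and $HL^2/J$ is sufficiently large in terms of $\eps$. Let
\[F(x)=\sum_{H\leq h<2H}\ \sum_{1\leq n\leq L}\ \sum_{0\leq j<J}c_{h,n,j}\,e\brac{hx_1+hnx_2+(hn^2+j)x_3},\]
where $\abs{c_{h,n,j}}\leq1$. Then, for all $\alpha>0$,
\[\mu\{x\in\bbt^3:\abs{F(x)}>\alpha\}\ll(HL)^\eps\brac{\frac{HLJ^4}{\alpha^4}+\frac{H^3L^3J^5}{\alpha^6}}.\]
\end{theorem}

We first recall the estimate of Guth and Maldague, which refines one of Guth, Wang, and Zhang \cite{GWZ20}. Let
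\[\Gamma=\{\xi\in\bbr^3:\xi_1^2+\xi_2^2=\xi_3^2,\ 1/2\leq\xi_3\leq1\}\]
and let $R$ be a large power of $4$. For each dyadic $s\in[R^{-1/2},1]$, the $s^2$-neighbourhood of $\Gamma$ is partitioned into a family $\mathbf S_s$ of $O(1/s)$ canonical planks $\tau$, of dimensions about $1\times s\times s^2$. On each of these the argument of $\xi_1+i\xi_2$ varies by $O(s)$. The planks at the finest scale $s=R^{-1/2}$ are denoted by $\theta$, and $u_\theta$ is the Fourier projection of a function $u$ to $\theta$.

To each $\tau$ is associated a tiling of $\bbr^3$ by boxes $U$ of dimensions about $Rs^2\times Rs\times R$, and each box carries a weight $W_U\geq0$ which decays rapidly away from $U$. We only need to know that $\int W_U\ll\abs{U}$ and $\sum_UW_U\ll1$. Write $\langle g\rangle_U=\abs{U}^{-1}\int gW_U$.

\begin{theorem}[Guth--Maldague {\cite[Theorem 2]{GuMa22}}]\label{thm:GM}
Let $u$ be a Schwartz function whose Fourier transform is supported in the $R^{-1}$-neighbourhood of $\Gamma$, and let $g_\tau=\sum_{\theta\subset\tau}\abs{u_\theta}^2$. For all $\alpha>0$,
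\[\alpha^4\abs{\{x\in\bbr^3:\abs{u(x)}>\alpha\}}\leq C_\eps R^\eps\sum_s\sum_{\tau\in\mathbf S_s}\sum_U\abs{U}\langle g_\tau\rangle_U^2,\]
where the inner sum is restricted to those $U$ with $C_\eps R^\eps\langle g_\tau\rangle_U\geq\alpha^2/\abs{\mathbf S_s}^2$.
\end{theorem}

(In \cite{GuMa22} the quantity $\abs{\mathbf S_s}$ is replaced by the number of $\tau\in\mathbf S_s$ with $u_\tau\not\equiv0$, which gives a stronger statement.) We will use a periodic consequence in which the boxes no longer appear. Let $t_+=\max(t,0)$.

\begin{lemma}\label{lmm:periodic}
Let $\Xi$ be a finite subset of a lattice $\Lambda\subset\bbr^3$, all of whose points are within $1/(2R)$ of $\Gamma$. Let $P(x)=\sum_{\xi\in\Xi}a_\xi e(\xi\cdot x)$, viewed as a function on the torus dual to $\Lambda$. There is a partition of $\Xi$ into sets $\Xi_\theta$, each within $1/R$ of $\theta$, such that if
\[G_\tau=\sum_{\theta\subset\tau}\Big\lvert\sum_{\xi\in\Xi_\theta}a_\xi e(\xi\cdot x)\Big\rvert^2\]
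then, for some $c_\eps>0$ depending only on $\eps$ and for all $\alpha>0$,
\[\alpha^4\mu\{\abs{P}>\alpha\}\ll R^\eps\sum_s\sum_{\tau\in\mathbf S_s}\int\brac{G_\tau-c_\eps R^{-\eps}s^2\alpha^2}_+^2\,d\mu.\]
\end{lemma}

\begin{proof}
Let $C$ be a constant with $\langle1\rangle_U\leq C$ for all $U$. If $g\geq0$ and $\langle g\rangle_U\geq t$, then
\[\langle g\rangle_U\leq\langle(g-t/2C)_+\rangle_U+\tfrac12\langle g\rangle_U.\]
The Cauchy--Schwarz inequality then gives $\langle g\rangle_U^2\leq4C\langle(g-t/2C)_+^2\rangle_U$. Summing over $U$, and using $\abs{\mathbf S_s}\ll1/s$, we deduce from Theorem~\ref{thm:GM} that
\begin{equation}\label{nobox}
\alpha^4\abs{\{\abs{u}>\alpha/2\}}\ll R^\eps\sum_s\sum_{\tau\in\mathbf S_s}\int_{\bbr^3}\brac{g_\tau-c_\eps R^{-\eps}s^2\alpha^2}_+^2.
\end{equation}

Choose $\zeta\in\bbr^3$ with $\abs{\zeta}<1/(4R)$ such that every point of $\Xi+\zeta$ lies in the interior of some $\theta$, and let $\Xi_\theta=\{\xi\in\Xi:\xi+\zeta\in\theta\}$. Let $\eta$ be a Schwartz function with compactly supported Fourier transform, such that $\abs{\eta}\leq1$ everywhere and $\abs{\eta}\geq1/2$ on the unit ball. We apply \eqref{nobox} to
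\[u(x)=\eta(x/T)e(\zeta\cdot x)P(x).\]
When $T$ is large we have $g_\tau(x)=\abs{\eta(x/T)}^2G_\tau(x)$, and so, for any $t\geq0$,
\[(g_\tau(x)-t)_+\leq\abs{\eta(x/T)}^2(G_\tau(x)-t)_+.\]
Moreover $\abs{u(x)}>\alpha/2$ whenever $\abs{x}\leq T$ and $\abs{P(x)}>\alpha$. Since $P$ and the $G_\tau$ are periodic, the lemma follows on dividing \eqref{nobox} by $T^3$ and letting $T\to\infty$.
\end{proof}

The off-diagonal part of $G_\tau$ will be controlled by the following count.

\begin{lemma}\label{lmm:count}
Let $H^2\leq J$ and $Q=(J/H)^{1/2}$. Consider integers $H\leq h_1,\ldots,h_4<2H$ and $1\leq n_1,\ldots,n_4\leq L$ such that $(h_1,n_1)\neq(h_2,n_2)$, both $n_1-n_2$ and $n_3-n_4$ are $O(Q)$, and
\begin{align*}
h_1-h_2-h_3+h_4&=0,\\
h_1n_1-h_2n_2-h_3n_3+h_4n_4&=0,\\
\abs{h_1n_1^2-h_2n_2^2-h_3n_3^2+h_4n_4^2}&\leq2J.
\end{align*}
The number of such $8$-tuples is $\ll HLJ^{1+\eps}$.
\end{lemma}

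\begin{proof}
Note that $Q\geq1$ and $HQ\leq J$. Put
\[r=h_1-h_2,\quad q=n_1-n_2,\quad q'=n_3-n_4,\quad d=n_4-n_2,\]
and let $a=h_1q$ and $b=h_3q'$. A solution is determined by $n_2$ together with $(h_1,h_3,q,q',r,d)$, so it suffices to show that there are $\ll HJ^{1+\eps}$ possibilities for the latter.

The system is unchanged by adding the same number to every $n_i$, so we may compute as if $n_2=0$. The second equation becomes $a-b=rd$. The expression in the third line becomes
\[h_1q^2-h_3q'^2-rd^2-2bd=h_1q^2-h_3q'^2-d(a+b).\]
Since $HQ^2=J$, we conclude that
\[a-b=rd\quad\textrm{ and }\quad d(a+b)\ll J.\]

Suppose first that $a\neq b$. There are $O(H^2Q^2)=O(HJ)$ choices for $(h_1,h_3,q,q')$. The divisor bound then leaves $O(J^\eps)$ choices for $(r,d)$.

Suppose next that $a=b=0$. Then $q=q'=0$, so that $r\neq0$ and hence $d=0$. There are $O(H^3)=O(HJ)$ choices for $(h_1,h_3,r)$.

Finally, suppose that $a=b\neq0$. By the divisor bound, each value of $a$ allows $O(J^\eps)$ choices for $(h_1,h_3,q,q')$. If $d=0$ then there are $O(HQ\cdot H)=O(HJ)$ choices for $(a,r)$. If $d\neq0$ then $r=0$ and $0<\abs{ad}\ll J$, so there are $O(J^{1+\eps})$ choices for $(a,d)$.
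\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}]
Distinct triples $(h,n,j)$ give distinct frequencies $\omega=(h,hn,hn^2+j)$. Writing $v=n/L$, the invertible linear map
\[\omega\mapsto\frac1H\brac{\omega_1-\frac{\omega_3}{L^2},\ \frac{2\omega_2}{L},\ \omega_1+\frac{\omega_3}{L^2}}\]
sends this frequency to
\[\frac hH\brac{1-v^2,\,2v,\,1+v^2}+\frac{j}{HL^2}(-1,0,1).\]
The first vector lies on the cone $\xi_1^2+\xi_2^2=\xi_3^2$, at a height in $[1,4)$. We split $F$ into two sums according to whether this height is in $[1,2)$ or in $[2,4)$, and it suffices to treat each of them separately. After dividing the map by $2$ or by $4$, all the frequencies are within $J/(HL^2)$ of $\Gamma$. We may therefore apply Lemma~\ref{lmm:periodic}, taking $R$ to be the largest power of $4$ not exceeding $HL^2/(2J)$.

The image of $\omega$ has argument $2\arctan v+O(1/R)$ in its first two coordinates. Hence the values of $n$ which occur in a given $\tau\in\mathbf S_s$ lie in an interval of length $O(sL)$. In particular those in a given $\theta$ lie in an interval of length $O(Q)$, where $Q=(J/H)^{1/2}\asymp R^{-1/2}L$. Note also that $sL\gg Q\geq1$.

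Expand the squares in the definition of $G_\tau$, and write $G_\tau=G_\tau^0+G_\tau^1$, where $G_\tau^0$ consists of those terms in which the two frequencies have the same $(h,n)$. For any $t\geq0$ we have
\[(G_\tau-t)_+\leq\abs{G_\tau^1}+(G_\tau^0-t)_+.\]

We begin with $G^1_\tau$. By orthogonality, $\sum_{\tau\in\mathbf S_s}\int\abs{G_\tau^1}^2d\mu$ is at most the number of solutions to $\omega^{(1)}-\omega^{(2)}=\omega^{(3)}-\omega^{(4)}$ in which $\omega^{(1)}$ and $\omega^{(2)}$ belong to one $\theta$, $\omega^{(3)}$ and $\omega^{(4)}$ belong to one $\theta$, and $(h_1,n_1)\neq(h_2,n_2)$. The corresponding $h_i$ and $n_i$ are counted by Lemma~\ref{lmm:count}, and once these are fixed there are at most $J^3$ choices for the $j_i$. Thus, for each $s$,
\begin{equation}\label{offdiag}
\sum_{\tau\in\mathbf S_s}\int\abs{G_\tau^1}^2d\mu\ll HLJ^{4+\eps}.
\end{equation}

We turn to $G^0_\tau$. Each pair $(h,n)$ contributes a sum of squares of total size at most $J^2$, and $O(sHL)$ pairs occur in $\tau$. Hence
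\[0\leq G_\tau^0\ll sHLJ^2\quad\textrm{ and }\quad\sum_{\tau\in\mathbf S_s}\int G_\tau^0\,d\mu\leq HLJ.\]
With $t=c_\eps R^{-\eps}s^2\alpha^2$, the function $(G_\tau^0-t)_+$ therefore vanishes identically unless $s\ll R^\eps HLJ^2/\alpha^2$. In either case
\begin{equation}\label{diag}
\sum_{\tau\in\mathbf S_s}\int(G_\tau^0-t)_+^2\,d\mu\ll\frac{R^\eps HLJ^2}{\alpha^2}\cdot HLJ^2\cdot HLJ=R^\eps\,\frac{H^3L^3J^5}{\alpha^2}.
\end{equation}
There are $O(\log R)$ values of $s$, and both $R$ and $J$ are at most $HL^2$. Inserting \eqref{offdiag} and \eqref{diag} into Lemma~\ref{lmm:periodic} completes the proof.
\end{proof}

\section{Averaging over frequencies and upper bounding $D(f)$}\label{sec-upper}

To prove Theorem~\ref{thm:mean} we shift the variable of summation, and so reduce to sampling a fixed trigonometric polynomial at the points
\[z_m=\brac{f(m),\,f'(m),\,\tfrac12f''(m)}\in\bbt^3.\]
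This reduction, and the spacing argument in Lemma~\ref{lmm:spacing}, follow the pattern of Heath-Brown's treatment of a single sum in \cite{HB17}.

Throughout this section $f$ satisfies \eqref{hyp}. We write $X=\lambda^{-1/6}$, and let
\[1\leq H\leq X,\qquad L=\lceil X^2H^{-1/3}\rceil,\qquad J=\lceil X^2\rceil.\]
Thus
\begin{equation}\label{params}
X^6\leq HL^3\leq8X^6,\qquad L\leq2X^2,\qquad H^2\leq J.
\end{equation}
We may assume that $X$ is large in terms of $A$ and $\eps$, since otherwise Theorems~\ref{thm:upper} and~\ref{thm:mean} are trivial. In particular $HL^2/J\geq X^2/2$ is large. Most of the work concerns the range
\begin{equation}\label{range}
2X^2\leq M\leq X^4/(4A),
\end{equation}
in which
\begin{equation}\label{short}
0\leq\tfrac12f''(m)-\tfrac12f''(0)\leq\tfrac12A\lambda M\leq\frac{1}{8X^2}\quad\textrm{ for }\quad0\leq m\leq M.
\end{equation}

\begin{lemma}\label{lmm:spacing}
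Assume \eqref{range}. Let $(N_1,N_2,N_3)=(2H,2HL,3HL^2)$, and divide $\bbt^3$ into boxes $B$ with side lengths $1/N_1$, $1/N_2$, and $1/N_3$. If $\nu(B)$ is the number of $0\leq m\leq M$ with $z_m\in B$, then
\[\sum_B\nu(B)^2\ll X^{4+\eps}.\]
\end{lemma}

\begin{proof}
Suppose that $z_m$ and $z_{m+d}$ are in the same box, with $d\geq1$. By \eqref{short} there is no wrapping around in the third coordinate, so $\lambda d/2\leq1/N_3$. By \eqref{params} this gives $d\leq L$.

For each such $d$, the function $\phi(t)=f'(t+d)-f'(t)$ must be within $1/N_2$ of an integer at $t=m$. Its derivative lies between $\lambda d$ and $A\lambda d$, so its values fill an interval of length at most $A\lambda LM\leq1/2$. Only $O(1)$ integers are therefore relevant, and the number of possible $m$ is
\[\ll1+\frac{1}{\lambda dN_2}\ll\frac{L^2}{d}.\]
Summing over $d$, and adding the diagonal terms, we obtain
\[\sum_B\nu(B)^2\ll M+L^2\log(2L)\ll X^{4+\eps}.\qedhere\]
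\end{proof}

\begin{lemma}\label{lmm:sample}
Assume \eqref{range}. If
\begin{equation}\label{defW}
W(x)=\sum_{H\leq h<2H}\ \sum_{1\leq n\leq L}c_{h,n}\,e\brac{hx_1+hnx_2+hn^2x_3}
\end{equation}
with $\abs{c_{h,n}}\leq1$, then
\[\sum_{m=0}^M\abs{W(z_m)}\ll HLX^{1+\eps}M^{1/2}.\]
\end{lemma}

\begin{proof}
Let
\[F(x)=W(x)\sum_{0\leq j<J}e\brac{j\brac{x_3-\tfrac12f''(0)}}.\]
By \eqref{short}, when $x=z_m$ every term in the sum over $j$ has real part at least $\cos(\pi/4)$. Hence $\abs{F(z_m)}\geq\frac12J\abs{W(z_m)}$, and it suffices to prove that
\begin{equation}\label{goal}
\sum_{m=0}^M\abs{F(z_m)}\ll HLJX^{1+\eps}M^{1/2}.
\end{equation}

Put $\alpha_0=HLJXM^{-1/2}$, which is at least $HLJ/X$. For $\alpha\geq\alpha_0$ we have
\[H^3L^3J^5\alpha^{-2}\leq HLJ^3X^2\leq HLJ^4,\]
so Theorem~\ref{thm:level} gives $\mu\{\abs{F}>\alpha\}\ll X^\eps HLJ^4\alpha^{-4}$. If $E=(\abs{F}-\alpha_0)_+$, it follows that
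\begin{equation}\label{excess}
\lVert E\rVert_2^2\leq\int_{\alpha_0}^\infty2\alpha\,\mu\{\abs{F}>\alpha\}\,d\alpha\ll X^\eps HLJ^4\alpha_0^{-2}.
\end{equation}

The frequencies of $F$ lie in $[0,N_1]\times[0,N_2]\times[0,N_3]$, with $N_i$ as in Lemma~\ref{lmm:spacing}. Thus $F$ is unchanged by convolution with a product of three de la Vall\'ee Poussin kernels. The absolute value $\kappa$ of this product satisfies
\[\kappa(x)\ll\prod_{i=1}^3\frac{N_i}{(1+N_i\lVert x_i\rVert)^2},\]
where $\lVert\cdot\rVert$ denotes the distance to the nearest integer. In particular $\int\kappa\,d\mu\ll1$, so that $\abs{F}\ll\alpha_0+E*\kappa$ pointwise. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\sum_{m=0}^M\abs{F(z_m)}\ll M\alpha_0+\lVert E\rVert_2\,\Big\lVert\sum_{m=0}^M\kappa(z_m-\cdot)\Big\rVert_2.
\end{equation}

Identify the boxes of Lemma~\ref{lmm:spacing} with the elements of the group $\prod_i\bbz/N_i\bbz$. There is a function $w\geq0$ on this group, with $\sum_Bw(B)\ll1$, such that
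\[\sum_{m=0}^M\kappa(z_m-y)\leq N_1N_2N_3\,(\nu*w)(B)\quad\textrm{ for all }y\in B.\]
Young's inequality and Lemma~\ref{lmm:spacing} now give
\[\Big\lVert\sum_{m=0}^M\kappa(z_m-\cdot)\Big\rVert_2^2\ll N_1N_2N_3\sum_B\nu(B)^2\ll H^3L^3X^{4+\eps}.\]
Together with \eqref{excess}, this shows that the right-hand side of \eqref{CS} is
\[\ll M\alpha_0+H^2L^2J^2X^{2+\eps}\alpha_0^{-1}.\]
Our choice of $\alpha_0$ makes both terms $\ll HLJX^{1+\eps}M^{1/2}$, which proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
We claim that, whenever $M\leq X^4/(4A)$,
\begin{equation}\label{claim}
\sum_{H\leq h<2H}\abs{S(hf)}\ll HX^{1+\eps}M^{1/2}.
\end{equation}
This suffices. Indeed, a longer sum can be cut into $O(M/X^4)$ pieces of length at most $X^4/(4A)$, and \eqref{claim} then bounds the total by $O(HMX^{-1+\eps})$. Since \eqref{claim} is trivial when $M<2X^2$, we may assume \eqref{range}.

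Choose complex numbers $c_h$ of modulus $1$ with $c_hS(hf)=\abs{S(hf)}$. Averaging over $L$ shifts of the range of summation gives
\begin{equation}\label{shift}
\sum_{H\leq h<2H}\abs{S(hf)}=\frac1L\sum_{m=0}^{M-L}\ \sum_{H\leq h<2H}\ \sum_{n=1}^Lc_h\,e(hf(m+n))+O(HL).
\end{equation}
The error term is acceptable, since $L\leq2X^2\ll XM^{1/2}$.

For $0\leq t\leq L$ define $r_m(t)$ by
\[f(m+t)=f(m)+tf'(m)+\tfrac12t^2f''(m)+H^{-1}r_m(t).\]
By Taylor's theorem and \eqref{params} we have $\abs{r_m(t)}\leq2A$ and $\abs{r_m'(t)}\leq4A/L$. We separate $h$ from the remainder by writing
\[e\brac{\frac hHr_m(n)}=\sum_{p\geq0}\frac{(4\pi i)^p}{p!}\brac{\frac{h}{2H}}^pr_m(n)^p.\]
Let $W_{p,K}$ be the polynomial \eqref{defW} with $c_{h,n}=c_h(h/2H)^p$ for $n\leq K$ and $c_{h,n}=0$ for $n>K$. These coefficients are bounded by $1$ and do not depend on $m$. The function $r_m^p$ is bounded by $(2A)^p$, and its derivative by $2p(2A)^p/L$. By partial summation in $n$, the sum over $h$ and $n$ in \eqref{shift} therefore has absolute value at most
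\[\sum_{p\geq0}\frac{(8\pi A)^p}{p!}\brac{\abs{W_{p,L}(z_m)}+\frac{2p}{L}\sum_{1\leq K<L}\abs{W_{p,K}(z_m)}}.\]
We sum this over $m$ and apply Lemma~\ref{lmm:sample} to each $W_{p,K}$. The series in $p$ converges, and the result is $O(HLX^{1+\eps}M^{1/2})$. Substituting into \eqref{shift} proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The Erd\H{o}s--Tur\'an inequality (see \cite[Chapter 1]{Mo94}) gives
\[D(f)\ll\frac MX+\sum_{1\leq h\leq X}\frac{\abs{S(hf)}}{h}.\]
We cover the range of $h$ by $O(\log X)$ intervals $[H,2H)$ with $H\leq X$ a power of $2$, and apply Theorem~\ref{thm:mean} to each.
\end{proof}

\section{A connection to exponent pairs}\label{sec-pairs}

The theory of exponent pairs concerns phases whose derivatives, up to some finite order, are close to those of a model such as $T\log x$. The pair $(1/6,2/3)$ gives the bound $M^{1/2}T^{1/6}$ for a sum of length $M$, and Bourgain \cite{Bo17} improved this to $M^{1/2}T^{13/84+\eps}$. Our construction shows that no improvement of this kind can be reached using only three derivatives, however closely they follow the model.

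\begin{corollary}
Fix $k\geq3$, $2<c<k$, and $\eta>0$. If $M$ is sufficiently large and $T=M^c$, then there is a smooth function $f$ such that
\[\abs{f^{(j)}(x)-\frac{d^j}{dx^j}T\log x}\leq\eta\,\frac{T}{M^j}\quad\textrm{ for }\quad1\leq j\leq k\textrm{ and }M\leq x\leq2M,\]
and yet
\[\Big\lvert\sum_{M<m\leq2M}e(f(m))\Big\rvert\gg_\eta M^{1/2}T^{1/(2k)}.\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:lowergen} to $f_0(m)=T\log(M+m)$ with $L=\lceil CMT^{-1/k}\rceil$, where $C$ is large in terms of $k$ and $\eta$. The first two derivatives of the perturbation are $O(M)$ and $O(1)$ respectively, which is acceptable because $c>2$. For $3\leq j\leq k$ its $j$th derivative is $\ll L^{-j}\leq C^{-j}TM^{-j}$.
\end{proof}

In the other direction, Theorem~\ref{thm:upper} applies to monomials. We apply it to $f$ or $-f$ on dyadic ranges $[M,2M]$, where $\lambda\asymp M^{c-3}$. Its first term dominates when $c\geq3/2$, and we obtain the following.

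\begin{corollary}
Let $a\neq0$ and $3/2\leq c<3$, with $c\neq2$. If $f(x)=ax^c$ then, for every $M\geq1$,
\[D(f)\ll_{a,c}M^{(c+3)/6+\eps}.\]
\end{corollary}

At $c=3/2$ this bound is $M^{3/4+\eps}$, and the example $f(x)=x^{3/2}$ from the introduction shows that the exponent $3/4$ is best possible. Using the pair $(1/6,2/3)$ for each $h$ separately gives only $M^{(c+4)/7}$.

We finish with a possible extension. For $f^{(k)}\asymp\lambda$ with $k\geq4$, the argument of Section~\ref{sec-upper} leads to frequencies $(h,hn,\ldots,hn^{k-1})$ on the cone over a moment curve. A suitable analogue of Theorem~\ref{thm:level}, perhaps based on the recent estimates of Jeong and Oh \cite{JeOh26}, should show that the discrepancy has Heath-Brown's exponent $1/(k(k-1))$. We have not carried this out.

\end{document}
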